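\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\NN{{\mathcal N}}
\def\WW{{\mathcal W}}
\def\be#1\ee{\begin{equation}#1\end{equation}}

\title{Exact Large Deviations of Telecom Processes\\ at All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of $\P(Y(t)\ge\varrho)$ for the Poisson Telecom
process at all large deviation levels $\varrho$, for every bounded resource
distribution and for resource distributions with regular log-concave tails.
For bounded resources, Cram\'er's formula holds once $\varrho\gg t\log^3t$,
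and this threshold is optimal. For arbitrary resources, we settle the zone
$\varrho\asymp t$, critical levels included, and characterize the case in
which one session produces all large deviations.
\end{abstract}

{\bf AMS Subject Classification:} Primary: 60F10. Secondary: 60E07, 60G57.

{\bf Keywords:} large deviation probabilities, Telecom process, saddle point,
Poisson random measure, workload.

\section{Introduction: Telecom processes}

\subsection{A service system}

In the infinite source Poisson model, a session $(s,u,r)$ opens at time $s$
and holds $r$ units of a resource for a time $u$. Kaj and Taqqu \cite{KT}
described the scaling limits of the accumulated workload when the durations
have a tail of order $u^{-\gamma}$, $1<\gamma<2$; see also
\cite[Chapter 3]{Lif}. At the critical arrival rate the limit is the
\emph{Poisson Telecom process}
\[
 Y(t)=\int r\,\big|[s,s+u]\cap[0,t]\big|\ \bar N(ds,du,dr).
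\]
Here $\bar N$ is a centered Poisson measure on $\R\times\R_+^2$ with intensity
$Q\,ds\,u^{-\gamma-1}du\,F(dr)$, and $F$ is the law of a variable $R>0$ with
$\E R^\gamma<\infty$.

We measure the level $\varrho$ in units of $t$ and put
\[
 x:=\frac{\varrho}{t},\qquad X:=\frac{Y(t)}t,\qquad P_t(x):=\P(X\ge x),\qquad
 \eps:=Qt^{1-\gamma}.
\]
Let $\nu$ be the measure on $(0,1]$ with the atom $a:=\frac1{\gamma(\gamma-1)}$
at $1$ and the density $s^{-\gamma-1}+\frac{2-\gamma}{\gamma}s^{-\gamma}$ on
$(0,1)$. Let $\Pi$ be the image of $\nu\otimes F$ under $(s,r)\mapsto sr$.
By \cite[Section 3.1]{LN}, $X$ is a centered Poisson integral with L\'evy
measure $\eps\Pi$.

For a measure $\alpha$ we write $\bar\alpha(y):=\alpha[y,\infty)$. Let
$b:=\mathrm{ess\,sup}\,R\le\infty$, and let $S_n$ be the sum of $n$ independent
copies of $R$. Finally, $\xi$ is a centered stable variable with L\'evy measure
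$\eps\,\E(R^\gamma)\,y^{-\gamma-1}dy$ on $\R_+$, independent of $S_n$. The law of
$\eps^{-1/\gamma}\xi$ does not depend on $t$, and $\P(\xi<0)=1/\gamma$.

\subsection{Known results on large deviations}

Lifshits and Nikitin \cite[Proposition 2, Theorem 3]{LN} proved that, as
$t\to\infty$, the law of $\eps^{-1/\gamma}X$ converges weakly to that of
$\eps^{-1/\gamma}\xi$, and
\be\label{moder}
 P_t(x)\sim\P(\xi\ge x)\sim\gamma^{-1}\E(R^\gamma)\,\eps x^{-\gamma}
 \qquad\text{for }\eps^{1/\gamma}\ll x\ll1 .
\ee
For a fixed $\kappa\in((n-1)b,nb)$ with $\P(S_n=\kappa)=0$ they obtained
\[
 P_t(\kappa)\sim\eps^nD_n(\kappa),\qquad
 D_n(\kappa):=\frac1{n!}\,\Pi^{\otimes n}\{y_1+\dots+y_n\ge\kappa\}.
\]
(If $b=\infty$, read $n=1$ and $(n-1)b=0$.) For $x\to\infty$ they treated
regularly varying $\bar F$. They left open the atoms of $S_n$, the critical
levels $\kappa=nb$, light tails of $R$, and deviations created by an unbounded
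number of sessions. Their later article \cite{LN2} is devoted to ultralarge
deviations. Only its abstract was available to us, so we cannot compare
statements, and it should be consulted for priority on particular
light-tailed laws.

For a \emph{fixed} infinitely divisible law with regular light tails, the
saddle point formula is classical \cite{EJMT,J88,J91,AKZ}. Here the intensity
$\eps$ vanishes, and the formula is false below a level depending on $t$. Our
task is to locate this level and to find what replaces the formula below it.
Short-time estimates on the exponential scale for light-tailed jumps appear in
\cite{HW}. Kerriou and M\"orters \cite{KM} studied finitely many big jumps in
truncated sums and noted that the integer levels are sensitive to the law of
the summands.

\section{Main results}

All limits are taken as $t\to\infty$, and $x=x(t)$ is an arbitrary function.
Thus the results are uniform in their zones, and one may pass to subsequences.

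\subsection{Intermediate large deviations}

The first theorem needs no assumption on $R$. For $x\to\kappa$ put
\[
 D_k^*:=D_k(\kappa)-\frac{a^k}{k!}\,\P(S_k=\kappa)\,\P(\xi<x-\kappa).
\]

\begin{thm}\label{t:inter}
Let $x\to\kappa\in(0,\infty)$ and $(n-1)b<\kappa\le nb$.

{\rm(a)} If $\kappa<nb$, then $P_t(x)\sim\eps^nD_n^*$.

{\rm(b)} If $\kappa=nb$ and $\E(\kappa-S_n)^{-\gamma}=\infty$, then
\[
 P_t(x)\sim\frac{(a\eps)^n}{n!}\,\P(S_n+\xi\ge x)\gg\eps^{n+1}.
\]

{\rm(c)} If $\kappa=nb$ and $\E(\kappa-S_n)^{-\gamma}<\infty$, then
$D_{n+1}(\kappa)<\infty$ and
\[
 P_t(x)\sim\frac{(a\eps)^n}{n!}\,\P(S_n+\xi\ge x,\ S_n\ge2x-\kappa)
 +\eps^{n+1}D_{n+1}^* .
\]
The first term vanishes when $x\ge\kappa$.
\end{thm}

\begin{rem}{\rm
For $x=\kappa$ an atom of $S_n$ is counted with the weight $1-1/\gamma$. If
$\bar F(b-y)\sim cy^\beta$, then $P_t(nb)$ has the order
$\eps^{n+n\beta/\gamma}$, $\eps^{n+1}\log t$ or $\eps^{n+1}$, according as
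$n\beta<\gamma$, $n\beta=\gamma$ or $n\beta>\gamma$.
}\end{rem}

\subsection{Ultralarge deviations}

Put $d:=\min(1,b)/5$ and fix $h\in(0,d/2]$ with $\bar\Pi(h)\ge a$. Call a
session \emph{heavy} if it contributes at least $h$ to $X$. Let $G$ be the
restriction of $\Pi$ to $[h,\infty)$, $|G|$ its mass, and
$\bar G_n(y):=G^{*n}[y,\infty)$.

\subsubsection{Cram\'er's zone}

Let $K(\theta):=\int(e^{\theta y}-1-\theta y)\Pi(dy)$, and define
$\lambda,\sigma$ by
\[
 \eps K'(\lambda)=x,\qquad \sigma^2=\eps K''(\lambda).
\]
By \emph{Cram\'er's formula} we mean the relation
\be\label{cramer}
 P_t(x)\sim{\mathcal C}_t(x):=
 \frac{\exp\{\eps K(\lambda)-\lambda x\}}{\lambda\sigma\sqrt{2\pi}} .
\ee
Put $r_\lambda:=\E(R^3e^{\lambda R})/\E(R^2e^{\lambda R})$. The next theorem
requires no regularity of $F$.

\begin{thm}\label{t:cramer}
Let $R$ have all exponential moments. If $x\to\infty$ and
$x\gg\lambda^3r_\lambda^4$, then \eqref{cramer} holds. In particular, it holds
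in the following cases.

{\rm(a)} $R$ is bounded and $x\gg\log^3t$.

{\rm(b)} $\E e^{cR^p}<\infty$ for some $c>0$, $p>1$, and
$x\gg(\log t)^{3+4/(p-1)}$.

{\rm(c)} $\E R^{cR}<\infty$ for some $c>0$, and $x\ge t^\delta$ for some
$\delta>0$.
\end{thm}

Neither the threshold in (a) nor the moment condition in (c) can be improved.

\begin{prop}\label{p:sharp}
{\rm(a)} If $R\equiv1$ and $1\ll x=O(\log^3t)$, then \eqref{cramer} does not
hold uniformly on $[x/2,2x]$.

{\rm(b)} For every positive function $\ell(r)=o(\log r)$ there is $R$ with all
exponential moments and $\E e^{R\ell(R)}<\infty$ such that, for each $t$,
\[
 \limsup_{x\to\infty}\big|\log\big(P_t(x)/{\mathcal C}_t(x)\big)\big|=\infty .
\]
\end{prop}

\subsubsection{Bounded resources}

\begin{thm}\label{t:window}
Let $R$ be bounded and $1\ll x\le\log^4t$. Then
\[
 P_t(x)\sim\sum_{n\ge1}\frac{\eps^n}{n!}\,\E\bar G_n\big(x-\min(\xi,d)\big).
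\]
\end{thm}

Together, \eqref{moder} and Theorems \ref{t:inter}, \ref{t:cramer}(a),
\ref{t:window} give the exact asymptotics at every level
$\varrho\gg t^{1/\gamma}$ for every bounded $R$.

\subsubsection{Log-concave tails}

For regular tails, bounded or not, the answer is more explicit. Assume that for
some $\psi\in C^2[r_0,b)$ with $\psi'>0$ and $\psi''\ge0$,
\be\label{LC}
 \bar F(r)\sim e^{-\psi(r)}\to0,\qquad
 \frac{\psi''(r)}{\psi'(r)^2}\to\alpha\in[0,\infty),\qquad\text{as }r\uparrow b .
\ee
This covers the uniform, beta, half-normal and exponential laws, and the gamma
and Weibull laws with shape at least $1$. Put
\[
 M(\theta):=\int e^{\theta y}G(dy),\qquad m:=M'/M,\qquad v:=m'.
\]
For $m(0)<y/n<b$ let $\theta=\theta_n(y)$ solve $nm(\theta)=y$, and put
\[
 A_n(y):=\frac{M(\theta)^ne^{-\theta y}}{\theta\sqrt{2\pi nv(\theta)}} .
\]
For $y\ge nb$ put $\theta_n(y):=\infty$ and $A_n(y):=0$. The regime is decided by
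\[
 \NN:=\frac{x}{m(\lambda)},\qquad \WW:=\frac{\NN v(\lambda)}{m(\lambda)^2}.
\]
One may think of $\NN$ as the number of heavy sessions involved. Then
$\sqrt\WW$ compares the spread of their total load with the load of one more
session.

\begin{thm}\label{t:LC}
Assume \eqref{LC} and let $x\to\infty$.

{\rm(a)} If $\WW\to\infty$, which is the case whenever $\NN\gg\log^2t$, then
\eqref{cramer} holds. If $\NN\to\infty$ and $\WW$ is bounded, then
\eqref{cramer} does not hold uniformly on $[x/2,2x]$.

{\rm(b)} If $1\ll\NN\le\log^3t$, then
\[
 P_t(x)\sim\sum_{|n-\NN|\le\NN^{2/3}}\frac{\eps^n}{n!}\,A_n(x).
\]

{\rm(c)} If $\NN$ is bounded (which forces $b=\infty$), then
\[
 P_t(x)\sim\sum_{n\ge1}\frac{(a\eps)^n}{n!}\,\P(S_n\ge x).
\]
\end{thm}

These cases exhaust all ultralarge levels.

\begin{rem}{\rm
By Laplace's method, the condition $\WW\to\infty$ takes the following forms.
\begin{center}
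\begin{tabular}{l|l}
tail of $R$ & Cram\'er's zone\\ \hline
$\bar F(b-y)\sim cy^\beta$, $\beta>0$ & $\varrho\gg t\log^2t$\\
$\bar F(r)\sim cr^qe^{-r^p}$, $p>1$ & $\varrho\gg t(\log t)^{1+1/p}$\\
$\bar F(r)\sim cr^qe^{-r}$, $q\ge0$ & $\varrho\gg t^{1+(\gamma-1)/(q+1)}$
\end{tabular}
\end{center}
}\end{rem}

\subsubsection{One heavy session}

\begin{thm}\label{t:one}
Let $b=\infty$. The relation
\be\label{one}
 P_t(x)\sim\eps\,\E\bar\Pi\big(x-\min(\xi,\tfrac12)\big)
\ee
holds uniformly in $x\ge1$ if and only if
$\sup_y\bar G_2(y)/\bar G(y)<\infty$.
\end{thm}

This condition is O-subexponentiality. Its role for a fixed infinitely
divisible law is due to Shimura and Watanabe \cite{SW}. By \eqref{Pibar} below,
it holds whenever $\bar F(r/2)=O(\bar F(r))$, which includes the regularly
varying case of \cite{LN}. It also holds for lognormal laws and for Weibull laws
with shape below $1$. For these two families \eqref{one} gives
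$P_t(x)\sim a\eps\bar F(x)$ as $x\to\infty$.

\subsection{Concluding remark}

We do not obtain a formula for every unbounded $R$ at every level. Outside
Theorems \ref{t:LC} and \ref{t:one}, the ultralarge levels are covered only
to the extent of Theorem \ref{t:cramer}. For example, gamma laws with shape
below $1$ are not treated when $x\to\infty$. Also, for irregular bounded laws
Theorem \ref{t:window} retains convolution powers, as do the constants $D_n$.

\section{Proofs}

\subsection{Preliminaries}

Put $L:=\log(1/\eps)\asymp\log t$. The positive constants $c,C$ do not depend on
$t,x,n$. Since $\nu[s,1]\le as^{-\gamma}$,
\be\label{Pibar}
 \bar\Pi(y)=\int\bar F(y/s)\,\nu(ds)\le ay^{-\gamma}\,\E(R^\gamma;R\ge y).
\ee
The measure $\Pi-aF$ is positive and absolutely continuous. If $b<\infty$, the
integrand in \eqref{Pibar} vanishes for $s<y/b$, so
\be\label{top}
 \bar\Pi(b-w)=(a+O(w))\,\bar F(b-w),\qquad w\to0 .
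\ee
We often use that an inequality between the tails of two measures passes to
integrals of nonnegative nondecreasing functions, and hence to convolutions.

\subsection{A decomposition}

As in \cite{LN}, write $X$ as the sum of the heavy contributions and an
independent remainder $Z$, which includes the centering. Then
\be\label{dec}
 P_t(x)=e^{-\eps|G|}\,\E H(x-Z),\qquad H:=\sum_{n\ge0}H_n,\qquad
 H_n:=\frac{\eps^n}{n!}\,\bar G_n .
\ee
The variable $Z$ has jumps below $h$ and a negative mean of order $\eps$.
Its Laplace transform and Bennett's inequality give, for $\theta\ge0$ and $z>0$,
\be\label{Z1}
 \E Z^2\le C\eps,\qquad \log\E e^{\theta Z}\le C\eps e^{h\theta},\qquad
 \P(Z\ge z)\le\Big(\frac{e\eps}{hz}\int_0^hy^2\,\Pi(dy)\Big)^{z/h}.
\ee
Cutting the jumps at $z$ and using \eqref{Pibar} and Chebyshev's inequality,
we also get
\be\label{Z2}
 \P(Z\ge z)\le P_t(z)\le C\eps z^{-\gamma},
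\ee
with $C$ independent of $h$. Since $\P(Z\ne X)\le\eps|G|$, the weak limit of $X$
and \eqref{moder} show that, for any $\eta=\eta(t)\to0$,
\be\label{Z3}
 \sup_z|\P(Z\ge z)-\P(\xi\ge z)|\to0,\qquad
 \sup_{z\le\eta}\Big|\frac{\P(Z\ge z)}{\P(\xi\ge z)}-1\Big|\to0 .
\ee
All this holds for any fixed $h>0$. Adding $k$ heavy sessions of size at least
$z$ yields
\be\label{add}
 H_{n+k}(y)\ge\Big(\frac{\eps\bar G(z)}{n+k}\Big)^kH_n(y-kz).
\ee

\begin{lem}\label{l:neg}
Let $x\to\infty$ and fix $m_1\in(0,b)$. Then
\[
 \sum_{n>x/m_1}\sup_yH_n(y)=o(H(x)),\qquad
 \sum_{n\le L^5}\E[H_n(x-Z);Z>d]=o(H(x)).
\]
\end{lem}

\begin{proof}
Take $m_2\in(m_1,b)$ and $k=\lceil x/m_2\rceil$. Then
$H(x)\ge(\eps\bar G(m_2))^k/k!$. For $n>x/m_1$ we have $n-k\ge cn$, so
$\sup_yH_n(y)=(\eps|G|)^n/n!\le(C\eps^c)^nH(x)$. This gives the first claim.

On the event $kd<Z\le(k+1)d$, $k\ge1$, inequality \eqref{add} with $z=2d$ gives
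\[
 \sum_{n\le L^5}H_n(x-Z)\le(CkL^5/\eps)^kH(x).
\]
By \eqref{Z1} and $h\le d/2$, this event has probability at most
$(C\eps/k)^{2k}$. Summing over $k$ gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:inter}}

Here we take $h$ arbitrarily small. Fewer than $n$ heavy sessions contribute at
most $(n-1)b$, and by \eqref{Z1} the variable $Z$ fills the remaining gap with
probability $O(\eps^{n+2})$. Hence
\[
 P_t(x)=(1+o(1))\Big(\frac{\eps^nJ_n}{n!}+\frac{\eps^{n+1}J_{n+1}}{(n+1)!}\Big)
 +O(\eps^{n+2}),\quad J_k:=\int\P(Z\ge x-y)\,G^{*k}(dy).
\]
By \eqref{Z3} and dominated convergence,
\be\label{Jk}
 J_k=\bar G_k(\kappa)-G^{*k}\{\kappa\}\,\P(\xi<x-\kappa)+o(1).
\ee
Also $\liminf J_k\ge G^{*k}(\kappa,\infty)>0$ if $\kappa<kb$.

(a) If $y_1+\dots+y_n\ge\kappa$ and all $y_i\le b$, then each
$y_i\ge\kappa-(n-1)b>h$. Since $aF$ carries all atoms of $\Pi$, \eqref{Jk} reads
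$J_n=n!D_n^*+o(1)$. This proves (a).

Now let $\kappa=nb$. By \eqref{top}, $\bar G_n(\kappa-w)=(1+O(w))a^n
\P(S_n\ge\kappa-w)$. With \eqref{Z3} this gives, for any $\eta\to0$,
\be\label{near}
 \int_{y\ge x-\eta}\P(Z\ge x-y)\,G^{*n}(dy)
 =(1+o(1))\,a^n\,\P(S_n+\xi\ge x,\ S_n\ge x-\eta).
\ee

(b) By Fatou's lemma and the tail asymptotics of $\xi$, we have
$\P(S_n+\xi\ge x)\gg\eps$. The range $y<x-\eta$ contributes
$O(\eps\eta^{-\gamma})$ to $J_n$, and the event $S_n<x-\eta$ contributes at most
as much to this probability. Let $\eta\downarrow0$ slowly. Then \eqref{near} gives
$J_n\sim a^n\P(S_n+\xi\ge x)$, and (b) follows.

(c) Now $\int(\kappa-y)^{-\gamma}G^{*n}(dy)<\infty$. If
$y_1+\dots+y_{n+1}\ge\kappa$ and all $y_i\le b$, at most one $y_i$ is below
$b/2$. Integrating this coordinate first and using \eqref{Pibar}, we get
$D_{n+1}(\kappa)<\infty$. Thus \eqref{Jk} shows that
$\limsup|J_{n+1}/(n+1)!-D^*_{n+1}|\to0$ as $h\to0$.

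Apply \eqref{near} with $\eta=\kappa-x$. In the remaining range $y<2x-\kappa$ we
have $x-y>(\kappa-y)/2$. By \eqref{Z1} and \eqref{Z2}, this range contributes to
$J_n$ at most
\[
 C\eps\int_{y\ge\kappa-4h}(\kappa-y)^{-\gamma}G^{*n}(dy)+O(\eps^2).
\]
The integral tends to zero with $h$, while $D^*_{n+1}\ge c$. Letting
$t\to\infty$ and then $h\to0$ proves (c).\hfill$\Box$

\subsection{Local estimates}

The first lemma is the usual smoothing argument of local limit theory,
cf.\ \cite{St}.

\begin{lem}\label{l:local}
Let $W$ have a possibly defective law with Fourier transform $\Phi$. For
$\theta>0$ put $f:=\E[\theta e^{-\theta W};W\ge0]$. Then
$f\le C\int_{|u|\le\theta}|\Phi(u)|du$. Suppose, for a family of such laws, that
$\theta\sigma\to\infty$, that $\Phi(s/\sigma)\to e^{-s^2/2}$ for all $s$, and
that for each $T$
\be\label{far}
 \lim_{A\to\infty}\limsup\ \sigma\int_{A/\sigma\le|u|\le T\theta}|\Phi(u)|\,du=0 .
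\ee
Then $\sigma f\to1/\sqrt{2\pi}$.
\end{lem}

\begin{proof}
By \cite{GV}, for each $T$ there are continuous integrable functions
$k_-(y)\le e^{-y}{\mathbf 1}_{\{y\ge0\}}\le k_+(y)$ whose Fourier transforms
vanish outside $[-T,T]$, and $\int(k_+-k_-)\to0$ as $T\to\infty$. We have
\[
 \theta\,\E k_\pm(\theta W)=\frac1{2\pi}\int_{|u|\le T\theta}
 \hat k_\pm(u/\theta)\,\Phi(u)\,du .
\]
The choice $T=1$ gives the bound. Under the further assumptions, $\sigma$ times
the right side tends to $\int k_\pm/\sqrt{2\pi}$. Let $T\to\infty$.
\end{proof}

Let $\P_\lambda$ have the density $e^{\lambda X-\eps K(\lambda)}$ with respect to
$\P$. Then
\be\label{tilt}
 P_t(x)=\lambda^{-1}e^{\eps K(\lambda)-\lambda x}\,
 {\mathbb E}_\lambda[\lambda e^{-\lambda(X-x)};X\ge x].
\ee
From now on $\Phi$ is the characteristic function of $X-x$ under $\P_\lambda$.
We have
\[
 |\Phi|=e^{-\Psi},\qquad
 \Psi(u):=\eps\int(1-\cos uy)\,e^{\lambda y}\,\Pi(dy).
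\]
Write $r=r_\lambda$ and $e_j:=\E(R^je^{\lambda R})$. Since $\nu\{1\}=a$ and
$\int s^2\nu(ds)<\infty$,
\be\label{mom}
 K''(\lambda)\asymp e_2,\qquad K'''(\lambda)\asymp e_3,\qquad
 a(e_1-\E R)\le K'(\lambda)\le Ce_1 .
\ee
The last bound uses $e^{sz}-1\le s(e^z-1)$ for $0\le s\le1$.

\begin{lem}\label{l:peaks}
If $\sigma/r\to\infty$, then $\Phi(s/\sigma)\to e^{-s^2/2}$. If also
$\Psi(u)\ge w(ur)^2$ for $|u|\le U$, where $w\to\infty$, then \eqref{far} holds
with $U$ in place of $T\theta$.
\end{lem}

\begin{proof}
The first claim follows from $\eps K'''(\lambda)/\sigma^3\le Cr/\sigma$. By
Markov's inequality, $\E(R^2e^{\lambda R};R\le2r)\ge e_2/2$. As $\Pi\ge aF$,
\be\label{gauss}
 \Psi(u)\ge c\sigma^2u^2,\qquad|u|\le1/r .
\ee
This handles the range $|u|\le1/r$. By Minkowski's inequality, $\sqrt\Psi$ is
subadditive. Let $u_0$ minimize $\Psi$ on a closed interval $J$ of length at
most $1/r$. For $u\in J$,
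\[
 4\Psi(u)\ge\Psi(u-u_0)\ge c\sigma^2(u-u_0)^2,
\]
so $\int_Je^{-\Psi/2}\le C/\sigma$. Using the intervals $[k/r,(k+1)/r]$, we obtain
\[
 \sigma\int_{1/r\le|u|\le U}e^{-\Psi(u)}du\le C\sum_{k\ge1}e^{-wk^2/2}\to0 .
\]
\end{proof}

\begin{lem}\label{l:fail}
Suppose that $r\ll\sigma\ll x$, $\lambda r\ge c$, and $r_\theta\le Cr$ for
$0\le\theta\le\lambda+c/r$. If some $u=u(t)$ satisfies $\sigma u\to\infty$,
$u=O(\lambda)$ and $\Psi(u)=O(1)$, then \eqref{cramer} does not hold uniformly
on $[x/2,2x]$.
\end{lem}

\begin{proof}
Let $E$ be an independent standard exponential variable. Under $\P_\lambda$, the
density of $X-E/\lambda$ is
$f(y)=\lambda e^{\lambda y-\eps K(\lambda)}P_t(y)$. By \eqref{mom},
$K''(\lambda+O(1/\sigma))\sim K''(\lambda)$. Hence the saddle point of the level
$x+s\sigma$ is $\lambda+(s+o(1))/\sigma\sim\lambda$.

If \eqref{cramer} held uniformly, we would therefore get
$\sigma f(x+s\sigma)\to e^{-s^2/2}/\sqrt{2\pi}$ for every $s$. By Scheff\'e's
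lemma the convergence would hold in $L^1$, so $\hat f(u)\to0$. But
$|\hat f(u)|=e^{-\Psi(u)}/|1+iu/\lambda|\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cramer}}

We have $\lambda\to\infty$ and $e_1\to\infty$. The ratios $r$ and $e_2/e_1$
increase with $\lambda$, so $r\ge c$ and $\sigma^2\ge cx$. Thus
$\sigma/r\to\infty$ and $\lambda\sigma\to\infty$.

The required smoothness comes from sessions covering almost all of $[0,t]$;
compare the estimate at the endpoint of the support in \cite{AKZ}. The density
of $\nu$ is at least $1$. Hence, for $z\ge1/\lambda$,
\[
 \int(1-\cos uzs)\,e^{\lambda zs}\nu(ds)
 \ge\frac{e^{\lambda z-1}}z\int_{z-1/\lambda}^z(1-\cos uy)\,dy
 \ge\frac{c\,e^{\lambda z}}{\lambda z}\min\Big(1,\frac{u^2}{\lambda^2}\Big).
\]
The Cauchy--Schwarz inequality gives $e_3\le r^2e_1$ and
\[
 \E(R^{-1}e^{\lambda R};\lambda R\ge1)\ge\frac{(e_1-e/\lambda)^2}{e_3}
 \ge\frac{ce_1}{r^2}.
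\]
Integrating over $F(dz)$ and using \eqref{mom}, we get for $T\ge1$
\[
 \Psi(u)\ge\frac{c}{T^2}\cdot\frac{x}{\lambda^3r^4}\,(ur)^2,
 \qquad|u|\le T\lambda .
\]
Now Lemmas \ref{l:peaks}, \ref{l:local} and \eqref{tilt} give \eqref{cramer}.

For the special cases, \eqref{mom} implies $\lambda\le C\log(x/\eps)$, and
$\lambda=o(\log(x/\eps))$ if $b=\infty$. Also, for every $y>0$,
\[
 r\le y+\E(R^3e^{\lambda R};R>y)/\E R^2 .
\]
In (a) we have $r\le b$. In (b), the choice $y=C\lambda^{1/(p-1)}$ gives
$r\le C\lambda^{1/(p-1)}$. In (c) we may assume $b=\infty$, and
$y=e^{C\lambda}$ gives $r\le Ce^{C\lambda}=x^{o(1)}$. In each case
$\lambda^3r^4=o(x)$.\hfill$\Box$

\subsection{Proof of Proposition \ref{p:sharp}}

(a) Here $r_\theta=1$, $\sigma^2\asymp x\asymp\eps e^\lambda$ and
$\lambda\ge cL$. Therefore
\[
 \Psi(2\pi)\le C\eps\int\min(s,1-s)^2e^{\lambda s}\nu(ds)\le Cx/\lambda^3=O(1),
\]
and Lemma \ref{l:fail} applies.

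(b) We may assume $\ell\ge1$ and $\ell(r)\to\infty$. Let $\P(R=z_k)=p_k:=
e^{-2z_k\ell(z_k)}$ for $k\ge1$, and put the remaining mass at $z_0=1$. Choose
integers $z_k$ growing so fast that
\[
 \log z_k\ge8z_{k-1}\ell(z_k),\qquad\sum_{j\ge k}p_jz_j^2\le2p_kz_k^2\le1 .
\]
The moment conditions hold. Fix $t$ and cut the jumps just above $z_{k-1}$.
By \eqref{Pibar} and Bennett's inequality, for large $k$,
\[
 P_t(z_k/2)\le Cp_kz_k^2+(C/z_k)^{z_k/(2z_{k-1})}\le Cp_kz_k^2 .
\]
One jump of size $z_k$ gives $P_t(z_k)\ge cp_k$. Thus
$P_t(z_k)/P_t(z_k/2)\ge cz_k^{-2}$. On the other hand, $\lambda\sigma$ increases
with $x$, and $\lambda x-\eps K(\lambda)$ has the derivative $\lambda$ in $x$.
Hence ${\mathcal C}_t(z_k)/{\mathcal C}_t(z_k/2)\le e^{-cz_k}$, and the claim
follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{t:window}}

The main point is to show that
\be\label{gain0}
 \eps H(x-d)=o(H(x)).
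\ee
Use $M,m,v$ as defined before Theorem \ref{t:LC}, and fix $m_1\in(m(4/b),b)$. By
Lemma \ref{l:neg}, only the terms $(x-d)/b\le n\le x/m_1$ matter. For them
$1\ll n\le CL^4$. Let $\theta\ge4/b$ solve $nm(\theta)=x-2d$, and let $\Sigma$ be
the centered sum of $n$ independent variables with the law
$e^{\theta y}G(dy)/M(\theta)$. With $B:=M(\theta)^ne^{-\theta(x-2d)}$,
\be\label{Bform}
 \bar G_n(x-2d+z)=B\,\E[e^{-\theta\Sigma};\Sigma\ge z],\qquad
 \bar G_n(x-d)\le Be^{-\theta d}.
\ee
Let $C_0$ be a large constant.

\emph{Case $\theta\le C_0\log n$.} We have
$M(\theta)\le C\E(e^{\theta R};R\ge b/2)$, and
\[
 M(\theta)v(\theta)\ge\E\Big[\frac{e^{\theta R-1}}R\int_{R-1/\theta}^R
 (y-m(\theta))^2dy;\ R\ge b/2\Big].
\]
Hence $v(\theta)\ge c\theta^{-3}$ and $nv(\theta)\to\infty$. The summands are
bounded, so the Berry--Esseen theorem gives $\P(2d\le\Sigma\le C)\ge c/\sqrt n$
for a large $C$. By \eqref{Bform}, $\bar G_n(x-d)\le n^C\bar G_n(x)$. Note that
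$\eps n^C\to0$.

\emph{Case $\theta>C_0\log n$.} Fix a small $\delta>0$. A summand is below
$b-\delta$ with probability at most $Ce^{-\theta\delta/2}\le n^{-2}$, if $C_0$
is large. Conditioning on all summands being at least $b-\delta$ changes the mean
of $\Sigma$ by $O(1/n)$. Let $s^2\le n\delta^2$ be the conditional variance. If
$s\le d/8$, apply Chebyshev's inequality. Otherwise apply the Berry--Esseen
theorem, whose error is at most $C\delta/s$. For small $\delta$ both give
$\P(|\Sigma|\le d/2)\ge c/\sqrt n$. Hence, for large $C_0$,
\[
 \bar G_n(x-3d)\ge cBe^{-\theta d/2}/\sqrt n\ge n^2\,\bar G_n(x-d).
\]
By \eqref{add}, $\eps H_n(x-d)\le CH_{n+1}(x)/n$. This proves \eqref{gain0}.

Lemma \ref{l:neg} allows us to replace $Z$ by $\min(Z,d)$ in \eqref{dec}, with an
error $o(H(x))$. Replacing $d$ by $\eta$ in $\min(Z,d)$ or $\min(\xi,d)$ costs at
most $C\eps\eta^{-\gamma}H(x-d)$. By \eqref{gain0} this is $o(H(x))$ if
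$\eta\downarrow0$ slowly. Finally, \eqref{Z3} gives
\[
 \E H(x-\min(Z,\eta))\sim\E H(x-\min(\xi,\eta))\ge(1-1/\gamma)H(x),
\]
and the theorem follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{t:LC}}

\subsubsection{One tilted session}

Under \eqref{LC} we have $\bar G(y)\sim a\bar F(y)$ as $y\uparrow b$. This is
\eqref{top} if $b<\infty$. If $b=\infty$, it follows from \eqref{Pibar} by
dominated convergence, since $\bar F(y/s)\le Ce^{-cy(1/s-1)}\bar F(y)$ for
large $y$.

Increasing $r_0>0$, we may assume that $1/\psi'$ is Lipschitz. If $b=\infty$, then
$\alpha=0$ because $1/\psi'$ stays positive, and we take the Lipschitz constant
at most $1/4$. Let $\Gamma$ be the measure with the density $a\psi'e^{-\psi}$ on
$[r_0,b)$. Its tail is log-concave on $\R$. Moreover, $\bar G\asymp\bar\Gamma$ on
$(-\infty,b)$, and $\bar G\sim\bar\Gamma$ at $b$.

Put $\lambda^*:=\psi'(b-)\le\infty$. As $\theta\uparrow\lambda^*$, we have
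$M(\theta)\to\infty$. Indeed, if $\lambda^*<\infty$, then $b=\infty$ and
$\lambda^*y-\psi(y)$ is nondecreasing. Moreover,
\be\label{escape}
 e^{\theta z}=o(M(\theta))\quad\text{for each }z<b,\qquad m(\theta)\uparrow b .
\ee
Let $V$ have the law $e^{\theta y}G(dy)/M(\theta)$ and the characteristic
function $\phi$. With $E$ as above, $V-E/\theta$ has the density
$g(y)=\theta e^{\theta y}\bar G(y)/M(\theta)$.

\begin{lem}\label{l:tilt}
For $\theta$ close to $\lambda^*$,
\be\label{reg}
 \theta^2v\ge c,\quad\E|V-m|^3\le Cv^{3/2},\quad g\le\frac C{\sqrt v},\quad
 c\le\frac m{\sqrt v}\le C\log M .
\ee
For each $T$, and $\theta$ close enough to $\lambda^*$ depending on $T$,
\be\label{chf}
 |\phi(u)|\le e^{-c\min(1,u^2v)}\ \text{ for }|u|\le T\theta,\qquad
 \int_{|u|\le T\theta}|\phi|^2\le\frac{C_T}{\sqrt v}.
\ee
\end{lem}

\begin{proof}
Define $\tilde g$ and $\tilde\phi$ in the same way from $\Gamma$. The density
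$\tilde g$ is log-concave. Let $\tilde m$ be its mean and $\tau^2$ its variance.
By the standard bounds for log-concave densities \cite[Section 5]{LV},
\be\label{lcd}
 \tilde g(y)\le\frac C\tau\,e^{-c|y-\tilde m|/\tau}\ \text{ for all }y,\qquad
 \tilde g(y)\ge\frac c\tau\ \text{ for }|y-\tilde m|\le c\tau .
\ee
By \eqref{escape}, the ratio $g/\tilde g$ is bounded and tends to $1$ in
$\tilde g$-probability. Hence
\[
 \|g-\tilde g\|_1\to0,\quad g\le C/\tau,\quad v+\theta^{-2}\sim\tau^2,\quad
 m=\tilde m+O(\tau),\quad\E|V-m|^3\le C\tau^3 .
\]
The last bound uses Jensen's inequality to remove $E/\theta$.

The tilted law of $\Gamma$ has the density $\psi'\tilde g/\theta$, where
$\psi':=0$ to the left of $r_0$. We claim that this density exceeds $c/\tau$ on an
interval of length $c\tau$. Near $\tilde m$, \eqref{lcd} and concavity give
$|\theta-\psi'|=|(\log\tilde g)'|\le C/\tau$. This proves the claim when
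$\theta\tau$ exceeds a large constant. That is eventually so if
$\lambda^*<\infty$, because then $(\log\tilde g)'\ge\theta-\lambda^*$ and hence
$\sup\tilde g\le\lambda^*-\theta$. In the remaining case $\theta\tau\le C$ and
$\lambda^*=\infty$. Let $y_0$ be a mode of $\tilde g$, so that
$\psi'(y_0)=\theta$. The Lipschitz property gives
$\theta\le\psi'\le2\theta$ on $[y_0,y_0+c/\theta]$. The claim holds on this
interval.

The claim implies $|\tilde\phi(u)|\le1-c\min(1,u^2\tau^2)$. Since
$\phi(u)=(1+iu/\theta)\int e^{iuy}g(y)dy$, and similarly for $\tilde\phi$, we have
$\phi-\tilde\phi\to0$ uniformly on $|u|\le T\theta$. Taking
$u=1/\tau\le2\theta$ and using $1-|\phi(u)|\le u^2v/2$, we get
$v\asymp\tau^2$. The first bound in \eqref{chf} follows, with Taylor's formula
used for small $|u|\tau$. The second one is Plancherel's identity for $g$.

The first three bounds in \eqref{reg} are now clear. Next,
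$2m\ge\E|V-m|\ge c\sqrt v$. Finally, $g(0)=\theta|G|/M$, so \eqref{lcd} gives
$e^{c\tilde m/\tau}\le CM/(\theta\tau)\le CM$.
\end{proof}

\subsubsection{Cram\'er's zone: proof of (a)}

Here $\theta=\lambda\to\lambda^*$. Put $\mu:=\eps M(\lambda)$. Since
$K^{(j)}=M^{(j)}+O(e^{h\lambda})$ for $j=1,2,3$, \eqref{escape} and \eqref{reg}
give
\be\label{Nmu}
 \NN=\mu+O(\eps e^{h\lambda})\sim\mu,\qquad\sigma^2\asymp\mu m^2,\qquad
 r\asymp m .
\ee
Also $c\NN/(L+\log\mu)^2\le\WW\le C\NN$. In particular, $\NN\gg L^2$ implies
$\WW\to\infty$.

Assume $\WW\to\infty$. Then $\mu\to\infty$ and $\sigma/\sqrt v\le C\mu$. For
$|u|\le v^{-1/2}$,
\[
 \Psi(u)\ge\mu(1-|\phi(u)|)\ge c\,\WW\,(ur)^2 .
\]
So Lemma \ref{l:peaks} applies with $U=v^{-1/2}$. Under $\P_\lambda$ the number
$\mathsf N$ of heavy sessions is Poisson with mean $\mu$. Let $\Phi_2$ be the
Fourier transform of the law of $X-x$ restricted to $\{\mathsf N\ge2\}$. Then
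\[
 |\Phi_2-\Phi|\le(1+\mu)e^{-\mu},\qquad
 |\Phi_2|\le\mu^2|\phi|^2e^{-\mu(1-|\phi|)} .
\]
Use the first bound for $|u|\le v^{-1/2}$, and the second one with \eqref{chf}
for $v^{-1/2}\le|u|\le T\lambda$. This shows that $\Phi_2$ satisfies \eqref{far}.
By Lemma \ref{l:local}, the event $\{\mathsf N\ge2\}$ contributes
$(1+o(1))/(\sigma\sqrt{2\pi})$ to the expectation in \eqref{tilt}.

The event $\{\mathsf N=1\}$ contributes at most $\mu e^{-\mu}\sup g=o(1/\sigma)$.
Under $\P_\lambda$ the mean and variance of $Z$ are $O(\eps e^{h\lambda})$, so
$\lambda{\mathbb E}_\lambda|Z|=O(\mu)$ by \eqref{escape}. Thus
$\{\mathsf N=0\}$ contributes at most
$e^{-\mu}\lambda{\mathbb E}_\lambda|Z|/x=o(1/\sigma)$. This proves
\eqref{cramer}.

Now let $\NN\to\infty$ and $\WW=O(1)$. Then $\NN=O(L^2)$, so
$\eps e^{h\lambda}\to0$, and
\[
 \Psi(2\pi/m)\le2\pi^2\mu v/m^2+C\eps e^{h\lambda}=O(1).
\]
We have $|(1/m)'|=v/m^2\le C$, and $1/m\to0$ at $\lambda^*$ if
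$\lambda^*<\infty$. Hence $\lambda+c/m<\lambda^*$ and
$m(\lambda+c/m)\le2m(\lambda)$. Lemma \ref{l:fail} with $u=2\pi/m$ completes the
proof of (a).

\subsubsection{A given number of heavy sessions}

The following two estimates are in the spirit of \cite{J88,J91}. Apply
Lemma \ref{l:local} to $\phi^n$, using \eqref{reg}, \eqref{chf} and
$|\phi|^n\le e^{-c(n-2)}|\phi|^2$ for $|u|\ge v^{-1/2}$. For $\theta$ close to
$\lambda^*$ we obtain
\be\label{upper}
 \bar G_j(y)\le\frac{CM(\theta)^je^{-\theta y}}{\theta\sqrt{jv(\theta)}},
 \qquad j\ge1,\ y\in\R ;
\ee
for $j=1$ this is the bound on $g$. Moreover, for each $\delta\in(0,1/2)$ there are
$n_0$ and $m_0<b$ such that
\be\label{BR}
 |\bar G_n(y)-A_n(y)|\le\delta A_n(y),\qquad n\ge n_0,\ y\ge nm_0 .
\ee
We take $m_0$ so close to $b$ that \eqref{reg} and \eqref{upper} apply to
$\theta=\theta_n(y)$. We have $d\theta/dy=1/(nv)$ and $|v'|\le Cv^{3/2}$. So, after
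increasing $n_0$,
\be\label{haz}
 \Big|\frac d{dy}\frac1{\theta_n}\Big|\le\frac Cn\le\frac14,\qquad
 \frac{\theta_n}2\le-(\log A_n)'\le2\theta_n .
\ee
The Lipschitz bound for $1/\theta_n$ extends across $y=nb$, where this function
vanishes.

For $b=\infty$ and fixed $n\ge1$, we claim that, as $y\to\infty$,
\be\label{fixed}
 \bar G_n(y)\sim\bar\Gamma_n(y)\sim a^n\P(S_n\ge y),\qquad
 \bar\Gamma_{n-1}(y-z)=o(\bar\Gamma_n(y))\ \text{ for fixed }z,
\ee
where $\bar\Gamma_n$ is the tail of $\Gamma^{*n}$. The last relation is trivial
for $n=1$. For $n\ge2$, the tail $\bar\Gamma_{n-1}$ is log-concave, since
convolution preserves increasing hazard rates \cite{BMP}. Its hazard rate tends to
$\lambda^*$, the abscissa of convergence of its Laplace transform. By Fatou's
lemma,
\[
 \liminf\frac{\bar\Gamma_n(y)}{\bar\Gamma_{n-1}(y-z)}
 \ge\int_{s>z}e^{\lambda^*(s-z)}\,\Gamma(ds)=\infty .
\]
For every $\delta'>0$ there is $z$ such that
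$|\bar G-\bar\Gamma|\le\delta'\bar\Gamma+C{\mathbf 1}_{(-\infty,z]}$. Replacing the
convolution factors one at a time, we get
\[
 |\bar G_n(y)-\bar\Gamma_n(y)|\le
 C_n\big(\delta'\bar\Gamma_n(y)+\bar\Gamma_{n-1}(y-z)\big).
\]
The same argument works with $aF$ in place of $G$. This proves \eqref{fixed}.

\subsubsection{Removing the light sessions}

\begin{lem}\label{l:remove}
If $x\to\infty$ and $\NN\le\log^3t$, then $P_t(x)\sim H(x)$.
\end{lem}

\begin{proof}
Fix $\delta$, the corresponding $n_0,m_0$, and $m_1\in(m_0,b)$. By
Lemma \ref{l:neg} we only need the terms $n\le x/m_1$. For large $t$ they satisfy
$x-3d\ge nm_0$.

\emph{Step 1.} For $y\ge x$, $0\le z\le d$ and large $t$,
\be\label{smooth}
 H_n(y-z)\le(1+C\delta)H_n(y)+C_\delta z^2H_n(y-2d).
\ee
Let $n\ge n_0$ and $y-z<nb$. If $z\theta_n(y-z)\le\delta$, then \eqref{haz} gives
$\theta_n(y)\le2\theta_n(y-z)$ and $A_n(y-z)\le e^{4\delta}A_n(y)$. Otherwise,
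\[
 \log\frac{A_n(y-z-d)}{A_n(y-z)}\ge\frac12\int_0^d\frac{du}{z/\delta+u/4}
 =2\log\Big(1+\frac{\delta d}{4z}\Big).
\]
In both cases \eqref{smooth} follows from \eqref{BR}.

Let $n<n_0$. The left side of \eqref{smooth} vanishes if $b<\infty$ or $n=0$. If
$b=\infty$, the argument just given, with $\psi'$ in place of $\theta_n$, proves
the analogue of \eqref{smooth} for $\bar\Gamma$ when $y\ge r_0+2d$. For smaller
$y$ it follows from $\bar\Gamma(y-z)\le(1+Cz)\bar\Gamma(y)$. Being valid for all
real $y$, it passes to $\bar\Gamma_n$ by convolution, and then to $\bar G_n$ by
\eqref{fixed}.

\emph{Step 2.} We show that
\be\label{gain}
 \eps\sum_{n\le x/m_1}H_n(x-2d)+\sum_{n\le x/m_1}\E[H_n(x-Z);Z>d]=o(H(x)).
\ee
Put $\Lambda:=L/(4d)$. From $ce^{9d\lambda/2}\le M(\lambda)\le CL^3/\eps$ we get
$\lambda\le\Lambda$.

First let $n\ge n_0$ and $\theta_n(x)\le\Lambda$. By \eqref{upper} and \eqref{BR},
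$H_n(x-z)\le Ce^{\Lambda z}H_n(x)$ for $z\ge0$. Here
$\eps e^{2d\Lambda}=\sqrt\eps$. Also $\E[e^{\Lambda Z};Z>d]\to0$, by \eqref{Z1}
and the Cauchy--Schwarz inequality. So these terms are negligible.

All other terms have $n<\max(n_0,\NN)$, since $n\ge\NN$ implies
$\theta_n(x)\le\lambda$. Their part of the second sum is negligible by
Lemma \ref{l:neg}. For the first sum we check that
$\eps H_n(x-2d)=o(H_{n+1}(x))$ uniformly. For bounded $n$ this is trivial if
$b<\infty$, and follows from \eqref{fixed} if $b=\infty$. For $n\to\infty$ and
$\theta_n(x)>\Lambda$, \eqref{haz} gives $\theta_n(x-3d)\ge c\min(L,n)$. Then
\eqref{BR}, \eqref{haz} and \eqref{add} yield
\[
 \eps H_n(x-2d)\le C\eps e^{-c\min(L,n)}H_n(x-3d)
 \le Cne^{-c\min(L,n)}H_{n+1}(x).
\]
As $n\le CL^3$, this proves \eqref{gain}.

\emph{Step 3.} By \eqref{smooth}, \eqref{gain} and $\E Z^2\le C\eps$,
\[
 \E H(x-Z)\le(1+C\delta+o(1))H(x).
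\]
Taking $z=\sqrt\eps$ and $y=x+z$ in \eqref{smooth}, we also get
$H(x+\sqrt\eps)\ge(1-C\delta-o(1))H(x)$. Since
$\sqrt\eps\gg\eps^{1/\gamma}$, we have $\P(Z\ge-\sqrt\eps)\to1$. This gives the
matching lower bound for $\E H(x-Z)$. Let $\delta\to0$ and use \eqref{dec}.
\end{proof}

\subsubsection{Summation: proof of (b) and (c)}

Now $\eps e^{h\lambda}\to0$, so $\NN=\mu+o(1)$ by \eqref{Nmu}. Let $n\ge n_0$ and
$x/n\ge m_0$. Use \eqref{upper} at $\theta=\theta_n(x)$ and compare with
\eqref{BR}. We have $\eps M(\theta)\le\mu$ if $n\ge\NN$, and
$\eps M(\theta)\ge\mu$ if $n\le\NN$. Therefore
\be\label{pois}
 H_j(x)\le C\sqrt n\ \frac{\mu^j/j!}{\mu^n/n!}\,H(x),\qquad
 \text{if }j\ge n\ge\NN\ \text{ or }\ j\le n\le\NN .
\ee
When $\theta=\infty$ or $j=0$, the left side is zero.

In case (b) take $n=\lceil\NN\rceil$ and $n=\lfloor\NN\rfloor$. Poisson tail
bounds show that the terms with $|j-\NN|>\NN^{2/3}$ sum to at most
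$C\NN e^{-c\NN^{1/3}}H(x)$. For the other terms $j\to\infty$ and $x/j\to b$, so
\eqref{BR} gives $\bar G_j(x)\sim A_j(x)$ uniformly. Lemma \ref{l:remove}
completes the proof of (b).

In case (c) fix $n\ge\max(n_0,\sup\NN)$. By \eqref{pois}, the terms $j>J$ form a
uniformly small part of $H(x)$ when $J$ is large. The choice of $h$ gives
$a\bar F\le\bar G$ on $\R$, and hence $a^j\P(S_j\ge x)\le\bar G_j(x)$. So these
terms are equally small in the series of (c). For $j\le J$ apply \eqref{fixed},
and conclude by Lemma \ref{l:remove}.\hfill$\Box$

\subsection{Proof of Theorem \ref{t:one}}

Suppose that $\bar G_2\le B\bar G$. By induction, $\bar G_n\le B^{n-1}\bar G$.
Iterating $|G|\,\bar G(y-h)\le\bar G_2(y)\le B\bar G(y)$, we get
\[
 \bar G(y-z)\le Ce^{Cz}\bar G(y)\quad(z\ge0),\qquad\bar G(x)\ge ce^{-Cx}.
\]
By \eqref{Z1}, the terms $n\ne1$ contribute $O(\eps^2\bar G(x))$ to \eqref{dec},
uniformly in $x\ge1$.

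The function $f_x(z):=\bar G(x-z)/\bar G(x)$ is nondecreasing, with $f_x(0)=1$
and $f_x(z)\le Ce^{Cz}$ for $z\ge0$. By \eqref{Z1} and \eqref{Z3}, uniformly in $x$,
\[
 \E f_x(Z)=\E f_x(\min(Z,\tfrac12))+o(1)=\E f_x(\min(\xi,\tfrac12))+o(1).
\]
The last expectation is at least $1-1/\gamma$. Since $\bar G=\bar\Pi$ on
$[1/2,\infty)$, this proves \eqref{one}.

Conversely, suppose that \eqref{one} holds uniformly, and fix a large $t$. Then
$P_t(x)\le2\eps\bar G(x-\frac12)$ for all $x\ge1$. Since $\P(Z\ge\frac12)>0$,
\eqref{dec} gives $P_t(x)\ge c(t)\,\bar G_2(x-\frac12)$. Hence
$\bar G_2/\bar G$ is bounded.\hfill$\Box$

\end{document}
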